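\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}

\begin{document}

\title{Lifting Non-proper Tropical Intersections by a Pencil of Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Xiang He. For subschemes $X,X'$ of a torus over a non-archimedean field and a connected component $C$ of $\trop(X)\cap\trop(X')$, it says that the part of $\ol X\cdot\ol X'$ lying over $\ol C$ tropicalizes to a cycle rationally equivalent to the stable intersection on $C$. We construct the equivalence directly, by tropicalizing a pencil of translates and flattening the cells that do not lie over $\ol C$. The argument treats all dimensions at once. It needs neither continuity of analytic intersection numbers nor the tropical Chow ring, and the ambient smooth toric variety does not have to be projective or complete.
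\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $X'$ be closed subschemes, of pure dimensions $k$ and $l$, of an $n$-dimensional torus $T$ over an algebraically closed non-archimedean field. The lifting problem asks how much of the product $X\cdot X'$ can be read from the stable intersection $\trop(X)\cdot\trop(X')$.

If the tropicalizations meet in the expected dimension, the first cycle tropicalizes to the second, by Osserman and Payne \cite{OP}. Otherwise one fixes a connected component $C$ of $\trop(X)\cap\trop(X')$ and takes closures in a toric variety $X(\Delta)$ and in its tropicalization $N_\R(\Delta)$. For $k+l=n$, Osserman and Rabinoff \cite[Theorem 6.4]{OR} showed that the algebraic and tropical intersection numbers over $\ol C$ agree, provided the algebraic intersection is finite there. For plane curves, Morrison \cite{Mor} obtained a linear equivalence of divisors. The general statement is the main theorem of He \cite[Theorems 1.2 and 5.7]{He}, which we prove in the following form. Here $i_{\ol C}$ is the inclusion of the open and closed part of $\ol X\cap\ol X'$ that tropicalizes into $\ol C$.

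\begin{thm}\label{main}
For every unimodular fan $\Delta$ compatible with $C$,
$$[\trop(i^*_{\ol C}(\ol X\cdot\ol X'))]=[\ol{\trop(X)\cdot\trop(X')|_C}]\quad\text{in } A_{k+l-n}(N_\R(\Delta)).$$
The left side may be computed from any representative of the refined intersection product.
\end{thm}

The fans in \cite[Theorem 5.7]{He} are the compactifying fans for $C$ with $X(\Delta)$ smooth and projective. All of them satisfy our hypothesis (see Definition \ref{fans}).

The proof in \cite{He} has two stages. The first is an equality of degrees, obtained from the tropical moving lemma and the properness and continuity theorems for analytic families in \cite{OR}. The second passes from degrees to cycle classes. It builds a compactified stable intersection, compares it with Meyer's product \cite{Mey}, identifies the algebraic and tropical Chow rings, and tests against ample divisors.

We need neither stage. For a general $t\in T$ with $\trop(t)=0$, it is standard that $X\cap tX'$ tropicalizes to the stable intersection. Join $1$ to $t$ by the rational curve
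\begin{equation}\label{pencil}
\gamma(z)=\Big(\frac{1+t_1z}{1+z},\dots,\frac{1+t_nz}{1+z}\Big),\qquad \gamma(0)=1,\quad\gamma(\infty)=t.
\end{equation}
Its key property is that $\trop(\gamma(z))=0$ whenever $\val(z)\neq0$. The products $\ol X\cdot\gamma(z)\ol X'$ sweep out a rational equivalence, whose tropicalization therefore stays over $\ol{\trop(X)}\cap\ol{\trop(X')}$ except in the hyperplane $\val(z)=0$. We project the cells that are not over $\ol C$ into this hyperplane. The result is still balanced, and it is the equivalence we want.

The closest earlier idea is Morrison's \cite[\S\S3--4]{Mor}, which draws on Brugall\'e and L\'opez de Medrano \cite{BL}. Morrison compares a plane curve $g=0$ with a general curve $g'=0$ having the same tropicalization, and tropicalizes the function $g/g'$. The pencil \eqref{pencil} plays the role of this function in arbitrary codimension. Our two lemmas are also of known kinds. Lemma \ref{divisor} expresses that tropicalization respects rational equivalence, for which see \cite[\S3]{Mey} and, for trivial valuations, \cite[\S4]{Gro}. Lemma \ref{open} is a variant of results in \cite[\S3]{OR}. We prove both, and we use no result of \cite{He}.

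Section 2 lists the standard facts that we quote, and Section 3 carries out the flattening. Theorem \ref{main} is restated and proved as Theorem \ref{restated}. In Section 5 the degree formula \cite[Theorem 4.3]{He} comes out as a corollary. The separate result of \cite[\S6]{He} on nontoric ambient spaces is not considered here.

\subsection*{Notations}
The ground field $K$ is algebraically closed, with a nontrivial valuation and value group $G\subset\R$. Points of schemes are closed points, and subvarieties are closed and integral. The character and cocharacter lattices of $T$ are $M$ and $N$. Fans are rational and pointed. For a rational polyhedron $P$, we write $\rho(P)$ for its recession cone and $N_P$ for the lattice of integral vectors parallel to $P$. A tropical cycle in a vector space is a balanced finite sum $\sum w(P)P$ of rational polyhedra of one dimension, with integer weights, taken up to subdivision.

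\section{Preliminaries}

\subsection{Tropicalization in a torus}
Let $Z\subset T$ be a closed subscheme of pure dimension $e$. The closure $\trop(Z)$ of its image in $N_\R$ supports a tropical cycle of pure dimension $e$, and it is connected if $Z$ is irreducible. A point $v\in N_G$ lies on $\trop(Z)$ exactly when the initial degeneration $\ini_v(Z)$ is nonempty. For a fine enough polyhedral structure, the weight of a facet is the number of components of $\ini_v(Z)$, with multiplicity, for any $v\in N_G$ in its relative interior. The tropical cycle depends only on the cycle $[Z]$, and does so additively. See \cite[\S2]{OP} and \cite[\S13]{Gub}.

For an integral linear map $f$, put $f_*P=[N_{f(P)}:f(N_P)]\,f(P)$ if $\dim f(P)=\dim P$, and $f_*P=0$ otherwise. For a homomorphism of tori $\varphi$ and a subvariety $Z$, put $\varphi_*Z=\deg(Z/\ol{\varphi(Z)})\,\ol{\varphi(Z)}$, read as $0$ if the dimension drops.

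\begin{prop}\label{facts}
$\mathrm{(1)}$ \textup{(Sturmfels--Tevelev formula, \cite[Theorem 13.17]{Gub})} If $\varphi$ induces the linear map $f$, then $\trop(\varphi_*Z)=f_*\trop(Z)$ for every cycle $Z$.

$\mathrm{(2)}$ \textup{(\cite[Corollary 2.5.11, Proposition 2.6.1]{MS})} Every ideal $J\subset K[M]$ has a finite universal basis, that is, a finite subset whose initial forms generate $\ini_v(J)$ for all $v$.

$\mathrm{(3)}$ \textup{(\cite[Theorem 3.6.1]{MS}; see also \cite{OP,JY})} For subvarieties $X,X'\subset T$, there is a Zariski dense set of $t\in T$ such that $\trop(t)=0$ and $\trop(X\cap tX')=\trop(X)\cdot\trop(X')$ as tropical cycles.
\end{prop}

\subsection{Closures}
Let $\Delta$ be a fan and $\tau\in\Delta$. The orbit $\mathcal O(\tau)\subset X(\Delta)$ tropicalizes to the stratum $O(\tau)=N_\R/\R\tau$ of $N_\R(\Delta)$. We write $\pi_\tau\colon N_\R\to O(\tau)$ for the projection. The set $N_\R(\tau)=\bigcup_{\sigma\prec\tau}O(\sigma)$ is open, and $\trop(\ol Z)=\ol{\trop(Z)}$ for closed $Z\subset T$ \cite[\S6.2]{MS}. For a polyhedron $P\subset N_\R$ we have \cite[Lemma 3.9]{OR}
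\begin{equation}\label{closure}
\ol P\cap O(\tau)=\begin{cases}\pi_\tau(P)&\text{if }\rho(P)\cap\relint(\tau)\ne\emptyset,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}

A tropical cycle on $N_\R(\Delta)$ is a formal sum of closures of tropical cycles in the strata. A subvariety $V\subset X(\Delta)$ with generic point in $\mathcal O(\tau)$ gives the cycle $\trop(V)=\ol{\trop(V\cap\mathcal O(\tau))}$, whose support is connected. This is extended linearly to algebraic cycles.

\begin{defn}[{\cite[\S3]{OR}}]\label{fans}
A fan $\Delta$ is \emph{compatible} with a polyhedral complex if, for every cell $P$, each cone of $\Delta$ whose relative interior meets $\rho(P)$ is contained in $\rho(P)$. It is \emph{compactifying} if every $\rho(P)$ is a union of cones of $\Delta$. A compactifying fan is compatible.
\end{defn}

\subsection{Tropical rational equivalence}
We use the Chow groups of Meyer \cite[\S2]{Mey}, with the conventions of \cite[Definitions 3.6 and 3.9]{He}. Their relations are the push-forwards, under toric morphisms, of products $r\cdot\ol\Gamma$ of a tropical rational function with a cycle. Only linear functions $r$ will occur, and for these the definition reads as follows.

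Let $\Sigma$ be a fan in $N_\R$, let $m\in M$, and let $P$ be a rational polyhedron of dimension $d+1$. Call $\sigma\in\Sigma$ an \emph{end} of $P$ if $\rho(P)$ meets $\relint(\sigma)$ and $\dim\pi_\sigma(P)=d$. In that case $\rho(P)\cap\sigma$ is a ray, with primitive generator $u_{P,\sigma}\in\relint(\sigma)$. Set
\begin{equation}\label{boundary}
\partial_mP=\sum_{\sigma\text{ end of }P}\langle m,u_{P,\sigma}\rangle\,[N_{\pi_\sigma(P)}:\pi_\sigma(N_P)]\ \ol{\pi_\sigma(P)}.
\end{equation}
This is supported in $\ol P$ and is additive under subdivision of $P$. We extend it linearly. For a tropical cycle $\Gamma$, Meyer's product is $(-m)\cdot\ol\Gamma=\partial_m\Gamma$. For a cycle in $O(\tau)$ and $m\in\tau^\perp$, the same formula is applied in the tropical toric variety $\ol{O(\tau)}$.

Now consider $\PP^1\times X(\Delta)$, with coordinate $z$ on $\PP^1$. Its tropicalization is $[-\infty,+\infty]\times N_\R(\Delta)$. Let $h=\val(z)$ be the first coordinate and $\mathrm{pr}$ the second projection. For a weighted sum $\Gamma$ of $(d+1)$-dimensional polyhedra in $\R\times O(\tau)$, the sum $\partial_h\Gamma$ is supported on $h=\pm\infty$, and we put
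$$\partial\Gamma=\mathrm{pr}_*\,\partial_h\Gamma .$$
We write $A\sim B$ if $A-B$ is a sum of terms $\partial\Gamma$ with each $\Gamma$ \emph{balanced}. By definition, $A\sim B$ implies $[A]=[B]$ in $A_d(N_\R(\Delta))$.

\section{Localizing Rational Equivalences}

We begin by checking that \eqref{boundary} computes the divisor of a character.

\begin{lem}\label{divisor}
Let $V\subset X(\Sigma)$ be a subvariety of dimension $d+1$ that meets $T$, and let $\Gamma=\trop(V\cap T)=\sum w(P)P$. Then $\trop(\dv(\chi^m|_V))=\partial_m\Gamma$ for all $m\in M$.
\end{lem}

\begin{proof}
Cut $\Sigma$ by the hyperplanes defining the recession cones of the cells of $\Gamma$. This gives a refinement $\Sigma'$ compatible with $\Gamma$. Let $V'$ be the closure of $V\cap T$ in $X(\Sigma')$. By \eqref{closure} and compatibility, $V'$ meets each orbit $\mathcal O(\sigma')$ in dimension at most $d+1-\dim\sigma'$. So only the rays $\eta\in\Sigma'$ contribute to the divisor:
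\begin{equation}\label{div}
\dv(\chi^m|_{V'})=\sum_\eta\langle m,u_\eta\rangle\,\ol{[V'_\eta]}.
\end{equation}
Here $u_\eta$ is the primitive generator of $\eta$, and $V'_\eta$ is the scheme $V'\cap\mathcal O(\eta)$. We claim that
\begin{equation}\label{ray}
\trop(V'_\eta)=\sum_{P:\ u_\eta\in\rho(P)}w(P)\,\pi_\eta(P).
\end{equation}

Choose coordinates $(s,x)$ on $T$ with $u_\eta=(1,0)$, and let $J\subset K[s,x^{\pm1}]$ be the ideal of $V'$. By Proposition \ref{facts}(2), there are finitely many $f_i\in J$ that form a universal basis for the ideal of $V\cap T$, and such that the $f_i(0,x)$ form one for the ideal of $V'_\eta$. After dividing by powers of $s$, we may assume that all $f_i(0,x)$ are nonzero. For a fixed $G$-rational point $v\in O(\eta)$ and all large $\lambda\in G$, we then have $\ini_{(\lambda,v)}f_i=\ini_vf_i(0,x)$. Hence
$$\ini_{(\lambda,v)}(V\cap T)=\mathbb G_m\times\ini_v(V'_\eta).$$
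A cell $P$ contains $(\lambda,v)$ for large $\lambda$ exactly when $u_\eta\in\rho(P)$ and $v\in\pi_\eta(P)$. For $v$ outside a set of dimension less than $d$, only a facet can do so, and then $(\lambda,v)$ is in its relative interior. Comparing weights gives \eqref{ray}.

The proper birational map $V'\to V$ pushes \eqref{div} forward to $\dv(\chi^m|_V)$ \cite[Proposition 1.4]{Ful}. On $\mathcal O(\eta)$ it is given by the quotient of tori $\mathcal O(\eta)\to\mathcal O(\sigma)$, where $\sigma\in\Sigma$ has $u_\eta$ in its relative interior. We apply Proposition \ref{facts}(1) to \eqref{ray}. Since $u_\eta\in N_P$, we have $N_{\pi_\eta(P)}=\pi_\eta(N_P)$. Thus $\pi_\eta(P)$ is sent to $[N_{\pi_\sigma(P)}:\pi_\sigma(N_P)]\,\pi_\sigma(P)$ if $\sigma$ is an end of $P$, and to $0$ otherwise. Each end $\sigma$ of $P$ arises from exactly one $\eta$, namely $\rho(P)\cap\sigma$, which is a ray of $\Sigma'$ by compatibility. Summing gives $\partial_m\Gamma$.
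\end{proof}

Let $F$ and $E$ be disjoint closed subsets of $N_\R(\Delta)$. If a tropical cycle $A$ is supported in $F\cup E$, then each of its cells lies in $F$ or in $E$, and we write $A|_F$ for the part in $F$. For a cycle $W$ on $\PP^1\times X(\Delta)$ whose components dominate $\PP^1$, we write $W_0$ and $W_\infty$ for its fibers, regarded as cycles on $X(\Delta)$. The next proposition is the heart of the proof.

\begin{prop}\label{localize}
Let $W$ be such a cycle, of dimension $d+1$. Assume that $\trop(y)\in F\cup E$ for every point $(z,y)$ of its support with $\val(z)\neq0$, including $z=0,\infty$. Then
$$\trop(W_0)|_F\sim\trop(W_\infty)|_F.$$
\end{prop}

\begin{proof}
By linearity we may assume that $W$ is a subvariety, with generic point in $\mathbb G_m\times\mathcal O(\tau)$. Let $\Gamma$ be its tropicalization in $\R\times O(\tau)$. Lemma \ref{divisor}, applied to the character $z$ on the toric variety $\PP^1\times\ol{\mathcal O(\tau)}$, gives
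$$\partial\Gamma=\trop(W_0)-\trop(W_\infty).$$
A facet of $\Gamma$ not contained in $\{h=0\}$ is the closure of its part with $h\ne0$. By the hypothesis it lies in $\R\times(F\cup E)$, and so in $\R\times F$ or in $\R\times E$. Sorting the facets accordingly, write
$$\Gamma=\Gamma_0+\Gamma_F+\Gamma_E,$$
where $\Gamma_0$ collects those in $\{h=0\}$. By \eqref{boundary}, $\partial$ vanishes on every polyhedron in $\{h=0\}$. Moreover $\partial\Gamma_F$ and $\partial\Gamma_E$ are supported in $F$ and $E$ respectively. Hence $(\partial\Gamma)|_F=\partial\Gamma_F$.

The sum $\Gamma_F$ need not be balanced. To repair this, let $f(h,v)=(0,v)$ and set
$$\Gamma'=\Gamma_0+\Gamma_F+f_*\Gamma_E .$$
Outside $\R\times E$, this agrees with $\Gamma$. Outside $\R\times F$, it agrees with $f_*\Gamma=\Gamma_0+f_*\Gamma_F+f_*\Gamma_E$, which is a tropical cycle by Proposition \ref{facts}(1). These two open sets cover $\R\times O(\tau)$, and balancing is a local condition. So $\Gamma'$ is balanced, and $\partial\Gamma'=\partial\Gamma_F=(\partial\Gamma)|_F$.
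\end{proof}

\section{The Case of Arbitrary Dimension}

\begin{sit}\label{situation}
The closed subschemes $X,X'\subset T$ have pure dimensions $k,l$, and $d=k+l-n\geq0$ (for $d<0$ there is nothing to prove). Polyhedral complex structures on $\trop(X)$ and $\trop(X')$ are fixed. As in \cite{OR,He}, a connected component $C$ of their intersection carries the induced structure, with cells $P\cap P'$. The fan $\Delta$ is unimodular and compatible with $C$. We put
$$I=\ol{\trop(X)}\cap\ol{\trop(X')},\qquad E=I\setminus\ol C .$$
\end{sit}

Compatibility with $C$ is used only in the following lemma.

\begin{lem}\label{open}
In Situation \ref{situation}:

$\mathrm{(1)}$ The set $E$ is closed.

$\mathrm{(2)}$ If $V$ is a subvariety of $\ol X\cap\mathcal O(\tau)$ whose tropicalization in $O(\tau)$ meets $\ol C$, then $\dim V\le k-\dim\tau$. The same holds for $X'$, with $l$ in place of $k$.
\end{lem}

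\begin{proof}
Let $p\in\ol C\cap O(\tau)$. By \eqref{closure} and compatibility, there are a cell $P\cap P'$ of $C$ and a point $c$ with $\pi_\tau(c)=p$ and $c+\tau\subset P\cap P'$. We claim that \emph{every cell $Q$ of $\trop(X)$ or $\trop(X')$ with $p\in\ol Q$ contains $c+\tau$.}

Say $Q$ is a cell of $\trop(X)$. By \eqref{closure} it contains a half-line $q+\R_{\geq0}u$ with $q\in c+\R\tau$ and $u\in\relint(\tau)$. This half-line eventually enters $c+\relint(\tau)$. So the face $P\cap Q$ of $P$ contains a relative interior point of the convex set $c+\tau\subset P$, and therefore contains all of it. This proves the claim.

Remove from $N_\R(\tau)$ all closures of cells of $\trop(X)$ and $\trop(X')$ that miss $p$. What remains is an open neighborhood $U$ of $p$.

(1) Let $p'\in U\cap I$, say $p'\in O(\sigma)$ with $\sigma\prec\tau$. Then $p'=\pi_\sigma(q)=\pi_\sigma(q')$, where $q\in Q$ and $q'\in Q'$ for cells $Q$ of $\trop(X)$ and $Q'$ of $\trop(X')$ that contain $c+\tau$. The sets $q+\sigma\subset Q$ and $q'+\sigma\subset Q'$ meet, since $q-q'\in\sigma-\sigma$. As $\sigma\subset\rho(Q\cap Q')$, formula \eqref{closure} gives $p'\in\ol{Q\cap Q'}$. The convex set $Q\cap Q'$ contains $c$, so it lies in $C$. Thus $U\cap I\subset\ol C$, and $\ol C$ is open in the closed set $I$.

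(2) Take $p\in\trop(V)\cap\ol C$. The set $\trop(V)\cap U$ has dimension $\dim V$. It is covered by polyhedra $\pi_\tau(Q)$ with $Q\supset c+\tau$, and these have dimension at most $k-\dim\tau$.
\end{proof}

Let $t\in T$ with $\trop(t)=0$. Every subvariety of $\ol X\cap t\ol X'$ has connected tropicalization contained in $I$, so by (1) it lies over $\ol C$ or over $E$. For $t=1$ this shows that the part $Z_{\ol C}$ of $\ol X\cap\ol X'$ over $\ol C$ is open and closed. It also shows that $\trop(i_{\ol C}^*\alpha)=\trop(\alpha)|_{\ol C}$ for every cycle $\alpha$ on $\ol X\cap\ol X'$. Theorem \ref{main} is therefore contained in the following statement.

\begin{thm}\label{restated}
In Situation \ref{situation}, every cycle $\alpha$ representing $\ol X\cdot\ol X'\in A_d(\ol X\cap\ol X')$ satisfies
$$\trop(\alpha)|_{\ol C}\sim\ol{\trop(X)\cdot\trop(X')|_C}.$$
\end{thm}

\begin{proof}
We use Proposition \ref{localize} with $F=\ol C$. Two representatives differ by $W_0-W_\infty$, for a cycle $W$ on $\PP^1\times(\ol X\cap\ol X')$ whose components dominate $\PP^1$ \cite[Proposition 1.6]{Ful}. So it suffices to treat one representative. Both sides are bilinear in the cycles $[X]$ and $[X']$. Below we use only the inclusion $\ol{\trop(X)}\cap\ol{\trop(X')}\subset\ol C\cup E$ and the conclusions of Lemma \ref{open}, and these pass to irreducible components. Keeping $C$ and $E$ fixed, we may thus assume that $X$ and $X'$ are subvarieties.

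\emph{Choice of a translate.} We choose $t$ as in Proposition \ref{facts}(3), subject to two more conditions. Each of them holds on a dense open subset of $T$.

(a) The scheme $X\cap tX'$ is empty or of pure dimension $d$, and $X\cdot tX'=[X\cap tX']$. Indeed, this scheme is the fiber over $t$ of the map $X\times X'\to T$, $(x,x')\mapsto x/x'$. The map is flat over a general $t$, so the $n$ equations $x/x'=t$ form a regular sequence along the fiber.

(b) For $\tau\ne0$, the part of $\ol X\cap t\ol X'\cap\mathcal O(\tau)$ over $\ol C$ has dimension less than $d$. Indeed, as $\trop(t)=0$, this part is covered by the sets $V\cap tV'$, where $V$ and $V'$ are components of $\ol X\cap\mathcal O(\tau)$ and $\ol X'\cap\mathcal O(\tau)$ whose tropicalizations meet $\ol C$. Each $V\cap tV'$ is a fiber of the division map $V\times V'\to\mathcal O(\tau)$. By Lemma \ref{open}(2), for general $t$ its dimension is at most
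$$(k-\dim\tau)+(l-\dim\tau)-(n-\dim\tau)<d .$$

\emph{The pencil.} Choose coordinates on $T$ and let $B=\PP^1\setminus\{-1,-1/t_1,\dots,-1/t_n\}$. Define $\gamma\colon B\to T$ by \eqref{pencil}. If $\val(z)\neq0$, then $z\in B$ and $\trop(\gamma(z))=0$. Let $\delta$ be the diagonal embedding of the smooth variety $X(\Delta)$. Its preimage under
$$B\times\ol X\times\ol X'\to X(\Delta)\times X(\Delta),\qquad(z,x,x')\mapsto(x,\gamma(z)x'),$$
is the closed subscheme $\mathcal Z=\{(z,y): y\in\ol X\cap\gamma(z)\ol X'\}$ of $B\times X(\Delta)$. Put
$$\omega=\delta^![B\times\ol X\times\ol X']\in A_{d+1}(\mathcal Z).$$
Refined Gysin maps commute \cite[Theorem 6.4]{Ful}. So for the inclusion $i_z$ of a point $z\in B$ we have
$$i_z^!\,\omega=\ol X\cdot\gamma(z)\ol X'\quad\text{in }A_d(\ol X\cap\gamma(z)\ol X').$$

Represent $\omega$ by a cycle on $\mathcal Z$. Discard the components contained in fibers over $B$, since every $i_z^!$ kills them. Let $W$ be the closure of the rest in $\PP^1\times X(\Delta)$. Then $W_0$ represents $\ol X\cdot\ol X'$, and $W_\infty$ represents $\ol X\cdot t\ol X'$. A point $(z,y)$ of $W$ with $\val(z)\ne0$ lies in $\mathcal Z$ and has $\trop(\gamma(z))=0$, so $\trop(y)\in\ol C\cup E$. Proposition \ref{localize} now gives
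$$\trop(W_0)|_{\ol C}\sim\trop(W_\infty)|_{\ol C}.$$
By (b), every component of $W_\infty$ over $\ol C$ meets $T$. By (a), the restriction of $W_\infty$ to $T$ is the cycle $[X\cap tX']$. Therefore
\[
\trop(W_\infty)|_{\ol C}=\ol{\trop(X\cap tX')|_C}=\ol{\trop(X)\cdot\trop(X')|_C}.\qedhere
\]
\end{proof}

\begin{ex}
Take $X=\{y=1\}$ and $X'=\{y=1+x\}$ in $\mathbb G_m^2$. Then $C=\R_{\geq0}\,e_1$, and we may take $X(\Delta)=\mathbb A^1\times\mathbb G_m$. Let $t=(1,b)$ with $\val(b)=\val(1-b)=0$. The curve $W$ is given by $y=1$ and $x=(1-b)z/(1+bz)$. In the coordinates $(h,\val(x))$, its tropicalization $\Gamma$ has three rays, with directions $(1,1)$, $(-1,0)$ and $(0,-1)$. The third ray leaves $C$, but it lies in $\{h=0\}$ and contributes nothing to $\partial\Gamma$. The other two give $\partial\Gamma=(+\infty,0)-(0,0)$. This is the tropicalized intersection point minus the stable one.
\end{ex}

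\section{The Complementary Codimension Case}

We finish by recovering \cite[Theorem 4.3]{He}. When $Z_{\ol C}$ is finite, this is the equality of Osserman and Rabinoff mentioned in the introduction.

\begin{cor}
In Situation \ref{situation}, suppose that $d=0$ and that $\Delta$ is a compactifying fan for $C$. Then $Z_{\ol C}$ is proper, and
$$\int_{Z_{\ol C}}i^*_{\ol C}(\ol X\cdot\ol X')=\deg\big(\trop(X)\cdot\trop(X')|_C\big).$$
\end{cor}

\begin{proof}
The fan $\Delta$ is a subfan of a complete unimodular fan, by \cite{Sum} and \cite[Theorem 11.1.9]{CLS}. The relative interiors of the new cones miss the recession cones of the cells of $C$. By \eqref{closure}, enlarging the fan changes neither $\ol C$, nor $Z_{\ol C}$, nor the class on it. So we may assume that $\Delta$ is complete, and then $Z_{\ol C}$ is proper.

By Theorem \ref{restated}, it remains to see that $\deg\partial\Gamma=0$ for every balanced curve $\Gamma$ in $\R\times O(\tau)$. Subdivide $\Gamma$ so that every edge has a vertex. Since the fan is complete, each unbounded edge $P$ has exactly one end. Let $u_P$ be its primitive direction. Then \eqref{boundary} gives $\deg\partial\Gamma=h\big(\sum w(P)u_P\big)$. The sum vanishes, as one sees by adding the balancing conditions at all vertices.
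\end{proof}

\begin{thebibliography}{Mey11}

\bibitem[BL12]{BL} E. Brugall\'e and L. L\'opez de Medrano, \emph{Inflection points of real and tropical plane curves}, J. Singul. \textbf{4} (2012), 74--103.

\bibitem[CLS11]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gro15]{Gro} A. Gross, \emph{Intersection theory on tropicalizations of toroidal embeddings}, arXiv:1510.04604.

\bibitem[Gub13]{Gub} W. Gubler, \emph{A guide to tropicalizations}, Contemp. Math. \textbf{589} (2013), 125--189; arXiv:1108.6126.

\bibitem[He16]{He} X. He, \emph{A generalization of lifting non-proper tropical intersections}, arXiv:1606.04455.

\bibitem[JY16]{JY} A. Jensen and J. Yu, \emph{Stable intersections of tropical varieties}, J. Algebraic Combin. \textbf{43} (2016), 101--128; arXiv:1309.7064.

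\bibitem[MS15]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem[Mey11]{Mey} H. Meyer, \emph{Intersection theory on tropical toric varieties and compactifications of tropical parameter spaces}, Ph.D. thesis, TU Kaiserslautern, 2011.

\bibitem[Mor15]{Mor} R. Morrison, \emph{Tropical images of intersection points}, Collect. Math. \textbf{66} (2015), 273--283; arXiv:1403.0548.

\bibitem[OP13]{OP} B. Osserman and S. Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013), 121--175.

\bibitem[OR13]{OR} B. Osserman and J. Rabinoff, \emph{Lifting non-proper tropical intersections}, Contemp. Math. \textbf{605} (2013), 15--44; arXiv:1109.5733.

\bibitem[Sum74]{Sum} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
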